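# A short proof of the Bolotin–Kozlov theorem on the generalized $n$-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolotin and Kozlov showed that a natural Hamiltonian system on a surface has chaotic collision-free motions when the orders of its singularities satisfy a topological inequality. We give a short proof of the full theorem. One covering by the hyperbolic plane treats all surfaces and all orders at once. Collisions are excluded by a count: of the $4^m$ itineraries of length $2m$, fewer than $2^{m+1}$ belong to minimal geodesics through a given point.

## 1. Introduction

### The theorem

Let $M$ be an oriented surface with a Riemannian metric $\|\cdot\|$ and distance $d$, and let $H=\frac12\|p\|^2+V(q)$. The potential is smooth outside a finite set $\Delta=\{a_j\}$. Near $a_j$ it has the form
$$
V(q)=-\frac{f_j(q)}{d(q,a_j)^{\alpha_j}}+U_j(q),\qquad \alpha_j>0,\quad f_j(a_j)>0,
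$$
with $f_j$ and $U_j$ smooth. As in [BK], smooth means $C^3$.

Let $D\subset M$ be a compact connected domain with smooth, possibly empty, boundary and with $\Delta$ in its interior. Put $\hat D=D\setminus\Delta$ and fix $h>\sup_D V$. By Maupertuis' principle, the trajectories of energy $h$ are the geodesics of the Jacobi metric
$$G=2(h-V)\|\cdot\|^2,$$
traversed with $G$-speed $2(h-V)$. The boundary is *convex* if its geodesic curvature in $G$, with respect to the inner normal, is nonnegative.

Put $A_k=2-2/k$ for $k=1,2,\dots,\infty$, and
$$A(\Delta)=\sum_j\max\{A_k: A_k\le\alpha_j\}.$$

**Theorem** (Bolotin–Kozlov [BK, Theorem 2.1]). *Suppose that $\partial D$ is convex and $A(\Delta)>2\chi(D)$. Then there is a compact invariant set $\Lambda\subset\{H=h\}\cap T^*\hat D$ such that:*

1. *the flow on $\Lambda$ has positive topological entropy;*
2. *$\Lambda$ contains infinitely many periodic orbits that are noncontractible in $\hat D$, and infinitely many heteroclinic orbits joining them.*

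Like the chaotic set of [BK], our $\Lambda$ consists of projections of minimal geodesics of a branched cover. It realizes every bi-infinite itinerary in two symbols (Section 5).

### Earlier results

The Newtonian case, with all $\alpha_j=1$, goes back to Bolotin [Bo]; see also Klein and Knauf [KK]. The variational treatment of $\alpha_j\ge2$ goes back to Poincaré and Gordon [Go]. The exponents $A_k$ are the regularizable ones studied by McGehee [Mc]; see also [Kn].

To my knowledge, the only proof of the general statement is the original one. I refer to its arXiv version, Sections 4–9. It removes the singularities with $\alpha_j>2$ by a concavity computation. It then builds towers of finite branched covers, separately for plane domains, for other non-simply-connected surfaces and for the sphere, where the construction is given by example. The order $\alpha_j=2$ needs a further case analysis. The dynamical conclusions are quoted from the theory of minimal geodesics on surfaces of higher genus.

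Minimal geodesics on these covers may still hit singularities with $\alpha_j=A_k$. The exclusion of such collisions is sketched in [BK] for $k=2$, using a reversal symmetry that is not available for odd $k$.

Later, Baranzini and Canneori [BC1] obtained collision-free periodic orbits and symbolic dynamics without regularization, using blow-up analysis and an obstacle technique. They assume $1\le\alpha_j<2$, with at least three centres in the plane, five on the sphere, or one in positive genus. In [BC2] they treat two planar centres of order $2$. These results do not cover, for example, a sphere with three centres of orders $1,\frac43,\frac{12}7$.

### What is new

The statement is that of [BK]. The contribution is the proof, which is simpler in four ways.

- One hyperbolic polygon replaces all the towers of covers. There are no cases according to the topology of $D$.
- One shortcut argument handles every singularity with $\alpha_j\ne A_2,A_3,\dots$, including those with $\alpha_j\ge 2$.
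- A pigeonhole argument and a choice of two random words exclude the remaining collisions, for all $k$ at once (Section 5). This is the main new step.
- The entropy and the periodic and heteroclinic orbits are obtained directly. No theorem on their existence is quoted.

From [BK] I keep the ideas of minimizing Jacobi length after the substitution $z=w^k$, and of shortcutting the vertex of a cone. None of its lemmas is assumed. The polygon in Section 2 is the classical one [Ka, §4.3]. The entropy count follows the pattern of Dinaburg [Di] and Manning [Ma]. Lemma 6 is a version of a theorem of Morse [Mo], proved here in full.

### Standard facts used

Let $\mathbb H$ be the hyperbolic plane. Besides elementary hyperbolic geometry and the Jordan curve theorem, we use the following.

**(P) Poincaré's polygon theorem** [Be, §9.8]. Suppose a closed oriented surface is obtained by isometrically pairing the sides of a compact hyperbolic polygon, and the total angle at each vertex of the surface is $2\pi/k$ for some integer $k\geq1$. Then the surface is $\mathbb H/\Gamma$ for a discrete group $\Gamma$ of orientation-preserving isometries. The projection has local degree $k$ over such a vertex and is unbranched elsewhere.

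**(Q) The Švarc–Milnor lemma** [BH, I.8.19]. If a group acts properly, cocompactly and isometrically on a length space, then its orbit maps are quasi-isometries.

**(M) The Morse lemma** [BH, III.H.1 and III.H.3]. Let $c$ be a quasi-geodesic in $\mathbb H$, that is, a map from an interval of $\mathbb R$ or $\mathbb Z$ with
$$\lambda^{-1}|s-t|-\lambda\le d_{\mathbb H}(c(s),c(t))\le\lambda|s-t|+\lambda.$$
Then each infinite end of $c$ converges to a point of $\partial\mathbb H$, and two infinite ends have different limits. The Hausdorff distance from $c$ to the geodesic with the same ends is bounded in terms of $\lambda$.

**(G) Geodesics.** For a $C^{1,1}$ metric, locally shortest curves solve the geodesic equation, whose solutions are determined by their initial vectors. The same holds for locally shortest curves in a smooth domain with convex boundary. Indeed, the outward signed distance $y$ to the boundary satisfies $y''\ge-C|y|$ along nearby unit-speed geodesics. By Sturm comparison, a short geodesic with ends in the domain stays in it.

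## 2. One covering

Choose finite integers $k_j\ge1$ with $A_{k_j}\le\alpha_j$ and $\sum A_{k_j}>2\chi(D)$. To do so, take $k_j$ maximal if $\alpha_j<2$, and large if $\alpha_j\ge2$. We call $k_j$ the *weight* of $a_j$.

Cap each boundary circle of $D$ with a disc, and give the centre of the disc a large weight $k$. This yields a closed surface $S$, of genus $\mathfrak g$ say. Each cap adds $2$ to $2\chi$, and adds $A_k$, which is as close to $2$ as we wish, to the sum. So, summing over all weighted points, we have
$$
\sum_j(1-1/k_j)>2-2\mathfrak g. \tag{1}
$$
Let $r$ be the number of weights $\ge2$, and put $N=4\mathfrak g+r$. By (1), $N\ge3$.

The isosceles hyperbolic triangle with base $2s$ and apex angle $2\pi/k$ has base angles $\varphi_k$, where $\sin\varphi_k=\cos(\pi/k)/\cosh s$. For $k=2$ it degenerates to its base. Form a regular $N$-gon from $N$ such triangles with $k=N$. On $r$ consecutive sides erect, outwards, the triangles with $k=k_j\geq 2$. Glue together the two legs of each outer triangle, and glue the other $4\mathfrak g$ sides in the usual commutator pattern.

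The result is a surface of genus $\mathfrak g$, with angle $2\pi/k_j$ at the $j$-th apex. The $N$ vertices become one point, with total angle $2N\varphi_N+2\sum_{k_j\geq2}\varphi_{k_j}$. As $s\to\infty$ this angle tends to $0$. As $s\to0$ it tends to
$$2\pi\Big(2\mathfrak g-1+\sum_j(1-1/k_j)\Big),$$
which exceeds $2\pi$ by (1). So it equals $2\pi$ for some $s$, and then (P) applies.

Identify the glued surface with $S$ by a homeomorphism taking each apex to the corresponding weighted point. We obtain a cocompact Fuchsian group $\Gamma$ and a branched covering
$$\pi:\mathbb H\to\mathbb H/\Gamma=S$$
with local degree $k_j$ over the $j$-th weighted point.

Near $a_j$ choose a complex coordinate $z$, centred at $a_j$, such that $\|\cdot\|^2=|dz|^2$ at $z=0$. Near each preimage of $a_j$ there is a coordinate $w$ with $z=w^{k_j}$. These charts and the lifted charts of $\hat D$ define the smooth structure that we use on $\pi^{-1}(D)$.

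## 3. The lifted metric and its lines

In the next two lemmas we drop the index $j$.

**Lemma 1.** *Put $b=k(\alpha-A_k)/2\ge0$. Then*
$$\pi^*G=C|w|^{-2b}\big(|dw|^2+E\big),$$
*where $C>0$ is constant and $E\to0$ as $w\to0$. If $b=0$, then $\pi^*G$ extends to a $C^{1,1}$ metric at $w=0$.*

*Proof.* Write $O_2(|z|^\mu)$ for a term whose derivatives of order $l=0,1,2$ are $O(|z|^{\mu-l})$. The function $d^2=d(\cdot,a)^2$ is $C^3$ near $a$, because its gradient is given by the $C^2$ geodesic flow. Hence $d^2=|z|^2+O_2(|z|^3)$. With $\mu=\min(1,\alpha)$ we get
$$
G=2|z|^{-\alpha}\Big(f\,\frac{|z|^\alpha}{d^\alpha}+(h-U)|z|^\alpha\Big)\|\cdot\|^2
=2f(a)|z|^{-\alpha}\big(|dz|^2+O_2(|z|^\mu)\big).
$$
Substituting $z=w^k$ gives the formula, with $E=O_2(|w|^{k\mu})$.

If $b=0$, then $\alpha=A_k>0$, so $k\ge2$ and $\mu=1$. Then $E$ and its first derivatives tend to $0$, and its second derivatives are bounded. ∎

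**Lemma 2.** *If $b>0$, there are arbitrarily small radii $0<\delta<\varepsilon$ with the following property. Every path in the annulus $\delta\le|w|\le\varepsilon$ that has its ends on the outer circle and touches the inner circle can be replaced by a strictly shorter path in the annulus with the same ends.*

*Proof.* Consider first the length element $|w|^{-b}|dw|$ on the punctured unit disc. We claim that there are $\eta\in(0,1)$ and
$$L<2\int_\eta^1s^{-b}\,ds \tag{2}$$
such that any two points of the unit circle are joined in $\{\eta\le|w|\le1\}$ by a path of length at most $L$.

If $b\ge1$, the integral diverges as $\eta\to0$, so an arc of the circle will do. If $b<1$, the disc is a flat cone of radius $r_0=\int_0^1s^{-b}ds$ and total angle $2\pi(1-b)$. The shortest chord between the two points has length at most $2r_0\cos(\pi b/2)<2r_0$, and stays at distance at least $r_0\sin(\pi b/2)$ from the vertex. So the claim holds for small $\eta$.

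A path from $|w|=1$ to $|w|=\eta$ and back has length at least the right side of (2). By Lemma 1, lengths in $\{\eta\varepsilon\le|w|\le\varepsilon\}$ are $\sqrt C\,\varepsilon^{1-b}(1+o(1))$ times the model lengths of the rescaled paths, uniformly as $\varepsilon\to0$. Take $\varepsilon$ small and $\delta=\eta\varepsilon$. ∎

Let $X$ be $\pi^{-1}(D)$ with the discs $\{|w|<\delta\}$ removed around all preimages of singularities with $b>0$. Let $P=X\cap\pi^{-1}(\Delta)$ be the set of remaining singular points. It is locally finite, $\Gamma$-invariant and interior to $X$, and $\Gamma$ acts freely on $X\setminus P$.

The set $X$ is connected, since it is $\mathbb H$ minus the interiors of a locally finite family of disjoint closed discs. It carries the $C^{1,1}$ metric $\pi^*G$. Let $\rho$ be the resulting path distance in $X$. The group $\Gamma$ acts on $(X,\rho)$ properly, cocompactly and isometrically. Hence closed balls are compact and shortest paths exist. By (Q), the inclusion $(X,\rho)\to\mathbb H$ is a quasi-isometry.

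A *line* is an isometric embedding $\gamma:\mathbb R\to(X,\rho)$, or its image. By (M), a line has two different ends on $\partial\mathbb H$.

**Lemma 3.** *Every line is a geodesic of $\pi^*G$. Two different lines have at most one common point, and they are transversal there.*

*Proof.* A line is unbounded in both directions, so by Lemma 2 it misses the circles $|w|=\delta$. By (G) it is a geodesic, and tangent lines coincide.

Suppose that $\gamma$ and $\gamma'$ have two common points. Replace the part of $\gamma$ between these points by the part of $\gamma'$, which has the same length. The result is again a line, hence a geodesic. It shares a ray with $\gamma$ and a segment with $\gamma'$, so it coincides with both. ∎

Thus a line that misses $P$ projects to a collision-free trajectory of energy $h$ in $\hat D$.

## 4. Coding lines by sequences

Being cocompact, $\Gamma$ contains hyperbolic elements $T_0,T_1$ with no common fixed point. Take a hyperbolic geodesic $\ell$ crossing both axes. Its ends cut $\partial\mathbb H$ into closed arcs $I$ and $J$. Replace each $T_i$ by a large positive or negative power, so that

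- $T_0I$ and $T_1I$ are disjoint and lie in the interior of $I$;
- $T_0^{-1}J$ and $T_1^{-1}J$ are disjoint and lie in the interior of $J$.

Fix $o\in X$. For $\omega\in\{0,1\}^{\mathbb Z}$ define
$$g_0=1,\qquad g_n=g_{n-1}T_{\omega_n},\qquad o_n=g_no\qquad(n\in\mathbb Z).$$

The arcs $g_nI$ are strictly nested, so each geodesic $g_n\ell$ separates the earlier ones from the later ones. Consecutive geodesics are at distance at least $\min_i d_{\mathbb H}(\ell,T_i\ell)>0$. Moreover $d_{\mathbb H}(o_n,g_n\ell)$ is constant and $d_{\mathbb H}(o_{n-1},o_n)$ is bounded. Hence $(o_n)$ is a quasi-geodesic, with a constant independent of $\omega$. Its ends satisfy
$$\xi_+(\omega)\in g_nI,\qquad \xi_-(\omega)\in g_nJ\qquad\text{for all }n. \tag{3}$$

By (Q) and (M) there is $R$, independent of $\omega$, with the following property. A shortest path or line in $X$ with the same ends as a segment of $(o_n)$, or as the whole sequence, is within $\rho$-Hausdorff distance $R$ of that segment or sequence. Let $B$ be the closed $\rho$-ball of radius $R$ about $o$.

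Say that a line *follows* $\omega$ if its ends are $\xi_-(\omega)$ and $\xi_+(\omega)$, in either order. Equivalently, it lies in $\bigcup_n g_nB$. Such a line meets every ball $g_nB$. With $\sigma$ the shift, we have three facts.

**(a)** *Every $\omega$ is followed by some line.* Shortest paths from $o_{-n}$ to $o_n$ meet $B$ and lie in $\bigcup_i g_iB$. By Arzelà–Ascoli, a subsequence converges to a line.

**(b)** *If $\gamma$ follows $\omega$, then $g_n^{-1}\gamma$ follows $\sigma^n\omega$.* This holds because $g_n(\omega)^{-1}g_{n+i}(\omega)=g_i(\sigma^n\omega)$. In particular, any given point of $\gamma$ can be moved into $B$ at the cost of shifting $\omega$.

**(c)** *The pairs $(\omega,\gamma)$ such that $\gamma$ follows $\omega$ and $\gamma(0)\in B$ form a compact set* in the topology of locally uniform convergence. Indeed, $\gamma(t)\in g_nB$ for some $n$ with $|n|$ bounded in terms of $|t|$. This condition passes to limits, and Arzelà–Ascoli applies.

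## 5. Avoiding collisions

Let $\nu$ be the number of points of $P\cap B$. Call a binary word of length $2m$ *bad* if it equals $\omega_{-m+1}\dots\omega_m$ for some $\omega$ that is followed by a line meeting $P\cap B$.

**Lemma 4.** *At most $\nu\,2^{m+1}$ of the $4^m$ words of length $2m$ are bad.*

*Proof.* The $2^m$ choices of $\omega_1\dots\omega_m$ give $2^m$ disjoint arcs $g_mI$ inside $I$. The $2^m$ choices of $\omega_{-m+1}\dots\omega_0$ give $2^m$ disjoint arcs $g_{-m}J$ inside $J$. Number each family counterclockwise from $1$ to $2^m$. A word of length $2m$ is then the same as a pair of numbers $(i,j)$.

Fix $p\in P\cap B$. Let lines $\gamma,\gamma'$ through $p$ follow sequences whose central words are different pairs $(i,j)$ and $(i',j')$. We claim that $i+j\ne i'+j'$.

Otherwise we may assume that $i<i'$ and $j>j'$. By (3), the four ends are distinct and lie in the counterclockwise order
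$$\xi_+,\ \xi'_+,\ \xi'_-,\ \xi_-.$$
The line $\gamma$, together with its ends, is a simple arc that cuts the closed disc $\mathbb H\cup\partial\mathbb H$ in two. Both ends of $\gamma'$ lie on the same side of it. But by Lemma 3, $\gamma'$ meets $\gamma$ only at $p$ and crosses it there. This contradiction proves the claim.

The sum $i+j$ takes fewer than $2^{m+1}$ values. So each $p$ accounts for fewer than $2^{m+1}$ bad words. ∎

**Lemma 5.** *For large $m$ there are different words $u,v$ of length $2m$ such that no concatenation of copies of $u$ and $v$ contains a bad word of length $2m$.*

*Proof.* Choose $u$ and $v$ independently and uniformly at random. It suffices to examine the $4(2m+1)$ subwords of length $2m$ in $uu$, $uv$, $vu$ and $vv$. Each consists of $2m$ different random bits, so it is uniformly distributed. The probability that one of them is bad, or that $u=v$, is therefore at most
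$$4(2m+1)\,\nu\,2^{m+1}4^{-m}+4^{-m},$$
which tends to $0$. ∎

Fix such $u$ and $v$. Let $\Omega$ be the set of all shifts of bi-infinite concatenations of $u$ and $v$. It is compact and shift-invariant.

*No line that follows a sequence in $\Omega$ meets $P$.* Otherwise, by (b), we could move the meeting point into $P\cap B$, and a sequence in $\Omega$ would contain a bad word.

Define $\Lambda\subset\{H=h\}\cap T^*\hat D$ as the union of the phase trajectories given by $\pi\gamma$, over all lines $\gamma$ that follow a sequence in $\Omega$. This set is invariant. By (a), it realizes every sequence of the symbols $u,v$.

By (b), every point of $\Lambda$ is the initial state of $\pi\gamma$ for a pair $(\omega,\gamma)$ as in (c) with $\omega\in\Omega$. The initial state is continuous on this compact set of pairs, because convergent geodesics converge in $C^1$ and $\gamma(0)\notin P$. Hence **$\Lambda$ is compact**. Let $Q\subset\hat D$ be its projection, which is also compact.

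## 6. Positive entropy

For a finite word $W=\omega_1\dots\omega_l$ put $T_W=T_{\omega_1}\cdots T_{\omega_l}$.

Give $Q$ the quotient distance induced by $\rho$. Since $Q$ is compact and contains no branch value, there is $\epsilon>0$ such that $\rho(x,gx)>3\epsilon$ for all $x\in\pi^{-1}(Q)$ and $g\in\Gamma\setminus\{1\}$. If two paths in $Q$ stay $\epsilon$-close, then lifts that start $\epsilon$-close stay $\epsilon$-close. Indeed, the distance between the lifts cannot take a value in $(\epsilon,2\epsilon]$.

Let $W$ range over the $2^n$ concatenations of $n$ blocks $u,v$. The elements $T_W$ are distinct, because the arcs $T_WI$ are disjoint. By (a), for each $W$ there is a lift $\gamma_W$ of a trajectory in $\Lambda$ that starts in $B$ and reaches $T_WB$ after Jacobi length $O(n)$. Parametrize it by physical time. The speed $2(h-V)$ is bounded between positive constants on $Q$, so $\gamma_W$ reaches $T_WB$ by time $Cn$, for a constant $C$.

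Fix a trajectory $c$ in $\Lambda$, and suppose that $\pi\gamma_W$ stays $\epsilon$-close to $c$ during $[0,Cn]$. Then $T_Wo$ is within $R+\epsilon$ of a lift of $c|_{[0,Cn]}$ that starts within $R+\epsilon$ of $o$. The action is proper and cocompact, so a ball of fixed radius contains $gx$ for boundedly many $g\in\Gamma$, uniformly in $x$ and in the centre. There are thus $O(1)$ such lifts, each of length $O(n)$, and only $O(n)$ words $W$ qualify. These bounds do not depend on $c$.

Hence at least $2^n/O(n)$ trajectories are needed to approximate all trajectories of $\Lambda$ within $\epsilon$ during $[0,Cn]$, even in configuration space. Therefore
$$h_{\rm top}(\Lambda)\ge\frac{\log2}{C}>0.$$
This proves part 1 of the Theorem.

## 7. Periodic and heteroclinic orbits

One lemma produces both kinds of orbit.

**Lemma 6.** *Let $\gamma$ follow a sequence in $\Omega$, and let $\gamma(+\infty)$ be the attracting fixed point of a hyperbolic element $g\in\Gamma$. Then the trajectory $\pi\gamma$ tends, as $t\to+\infty$, to a periodic orbit in $\Lambda$ that is the projection of a $g$-invariant line.*

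*Proof.* Since $g$ has no fixed point in $\mathbb H$, it acts on any invariant line by a translation. This settles the case $g\gamma=\gamma$, so assume $g\gamma\ne\gamma$.

Use rescaled Fermi coordinates along the axis of $g$ to identify $\mathbb H$ with $\mathbb R^2$, so that $g(x,y)=(x+1,y)$. By (M), as $t\to+\infty$ the coordinate $x$ tends to $+\infty$ along $\gamma$, and $y$ stays bounded.

Let $\gamma^+$ be the tail of $\gamma$ after its last visit to the vertical $x=x_0$. By Lemma 3 we can take $x_0$ so large that $\gamma^+$ misses $g\gamma$. The tail cuts the half-plane $x>x_0$ into an upper and a lower part, and $g\gamma^+$ lies in one of them. Changing the sign of $y$ if necessary, we assume it lies in the lower part.

For each integer $n>x_0$, let $\gamma(t_n)=(n,y_n)$ be the highest point of $\gamma^+$ on the vertical $x=n$. The points directly above $(n+1,y_{n+1})$ lie in the upper part, while $(n+1,y_n)\in g\gamma^+$ lies in the lower part. Thus $y_n<y_{n+1}$, and the bounded sequence $y_n$ has a limit $y_*$.

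For each $i\in\mathbb Z$ we now have
$$g^{-n}\gamma(t_{n+i})=(i,y_{n+i})\longrightarrow(i,y_*)\qquad(n\to\infty).$$
Since $\gamma$ is an isometric embedding, $|t_{n+i}-t_n|$ is bounded for each $i$. So every subsequential limit of the lines $g^{-n}\gamma(t_n+\cdot)$ is a line through all the points $(i,y_*)$. By Lemma 3 there is only one such line $\gamma_*$. It is therefore $g$-invariant, and its projection is a closed geodesic in $Q$.

The times $t_n$ tend to infinity with bounded gaps. Hence every state in the forward limit set of the trajectory $\pi\gamma$ is tangent to $\pi\gamma_*$. This limit set is a nonempty connected invariant subset of $\Lambda$. So it is one of the two periodic orbits that run along $\pi\gamma_*$. ∎

A periodic orbit obtained in this way is noncontractible in $\hat D$, because its lift to the covering $\pi^{-1}(\hat D)\to\hat D$ is not closed.

For $j\ge1$ let $W_j=u^jv$, and consider
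$$\omega^j=\dots uuu\,W_jW_jW_j\dots\in\Omega,$$
where the first $W_j$ starts at index $1$. For every nonempty word $W$ the sequence $T_W^no$ is a quasi-geodesic, so $T_W$ is hyperbolic. The ends $\xi_-(\omega^j)$ and $\xi_+(\omega^j)$ are the attracting fixed points of $T_u^{-1}$ and $T_{W_j}$. By (3), the points $\xi_+(\omega^j)$ are pairwise distinct.

Let $\gamma_j$ be a line from $\xi_-(\omega^j)$ to $\xi_+(\omega^j)$. Apply Lemma 6 in both time directions. The trajectory $\pi\gamma_j$ then joins a noncontractible periodic orbit $c_j^-\subset\Lambda$ to a noncontractible periodic orbit $c_j^+\subset\Lambda$. We compare their Jacobi lengths, taken over a least period.

*The lengths of $c_j^-$ are bounded.* The element $T_u$ translates any of its invariant lines by the distance $\lim_n\rho(o,T_u^no)/n\le\rho(o,T_uo)$.

*The lengths of $c_j^+$ tend to infinity.* The $T_{W_j}$-invariant line over $c_j^+$ follows the periodic sequence $\dots W_jW_j\dots$, so it meets $B$. If $c_j^+$ has length at most $L$, then some $g\in\Gamma\setminus\{1\}$ translates this line by at most $L$. This $g$ fixes $\xi_+(\omega^j)$ and satisfies $\rho(o,go)\le L+2R$. There are finitely many such $g$, and each fixes at most two points of $\partial\mathbb H$. So this happens for only finitely many $j$.

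Hence there are infinitely many different orbits $c_j^+$, and $c_j^+\ne c_j^-$ for large $j$. The trajectories $\pi\gamma_j$ therefore include infinitely many different heteroclinic orbits. This proves part 2 and completes the proof of the Theorem. ∎

**Remark.** As in [BK], orientability is no restriction. Passing to the orientation cover of a nonorientable $D$ doubles both $A(\Delta)$ and $\chi(D)$. Projecting back preserves compactness, entropy and noncontractibility. It changes the lengths of periodic orbits by at most a factor of $2$, so the last argument still applies.
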